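# Real cubic threefolds with a marked line: a short proof of the deformation classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that real non-singular cubic threefolds with a marked real line form 18 deformation classes, each determined by the class of the cubic and the class of its discriminant quintic. We give a short proof of this theorem. All the monodromy that it requires comes from permuting the coordinates in three explicit nodal cubics.

> *Je n'ai fait celle-ci plus longue que parce que je n'ai pas eu le loisir de la faire plus courte.*
>
> Blaise Pascal, *Les Provinciales*, XVI.

## 1. Introduction

### 1.1. Sketch of the result

Real lines have been used to classify real cubics since Schläfli divided cubic surfaces into five species. B. Segre [Se] studied how monodromy permutes the lines within each species. One dimension higher, Krasnov found the nine deformation classes of real cubic threefolds [Kr1] and the topology of their real Fano surfaces [Kr3].

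Finashin and Kharlamov [FK] went on to classify the pairs $(X,l)$, where $l$ is a real line on a real non-singular cubic $X\subset P^4$. Projection from $l$ is a conic bundle with a quintic discriminant curve $S$. Their theorem says that the deformation classes of $X$ and $S$ together form a complete invariant of the pair, and it lists the 18 values of this invariant.

We reprove the theorem in full (Theorem 3.3.1 and Corollary 3.3.2). At the end we also recover its two supplements from [FK], which locate the 18 classes on the Fano surfaces.

### 1.2. Main tools

The proof is a count: the invariant takes at least 18 values, and there are at most 18 classes.

The lower bound is a condensed form of the argument in [FK, §5], from which we borrow the linear algebra of real theta-characteristics. Only the existence half of that argument is needed.

The upper bound is where we depart from [FK]. We keep one idea of [FK, §§8–9]: tori of the Fano surface shrink to lines joining the nodes of a singular cubic. However, we never describe a degenerate Fano surface or construct a loop of cubics. Lines through different sets of nodes have different intersection indices with the vanishing spheres, so they lie on different Fano components. Real symmetries of the nodal cubic then make these components equivalent. The five-nodal and six-nodal symmetric cubics that we use are familiar in equivariant birational geometry, see [Av], [CTZ].

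This removes the conormal projection, the classification of curves on quadrics, the Fano surfaces of nodal cubics, and the theory of elliptic and hyperbolic lines. It also removes the uniqueness of $(X,l)$ with a given theta-characteristic. No statement proved in [FK] is used. Apart from classical facts, we rely on the classifications quoted in 3.2, which are also the starting point of [FK].

### 1.3. Structure of the paper

Section 2 passes from cubics to quintics and back. Section 3 recalls the known classifications and states the theorem. Section 4 gives the lower bound. Section 5 introduces the nodal cubics, and Section 6 completes the proof. Section 7 treats the supplements.

### 1.4. Conventions

Varieties are complex, and $Y_{\mathbb R}$ is the real locus of a real variety $Y$. Homology has coefficients in $\mathbb Z/2$, and $c$ is the involution induced on it by complex conjugation.

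A *pair* is a real non-singular cubic threefold with a real line on it. A *deformation* is a path of pairs, or of real non-singular hypersurfaces, and $[Y]$ denotes a deformation class. The groups $PGL(3,\mathbb R)$ and $PGL(5,\mathbb R)$ are connected, so real projective equivalence implies deformation equivalence.

## 2. Spectral quintics

### 2.1. The conic bundle of a line [B1], [Mur]

A cubic containing the line $l=\{x=y=z=0\}$ has an equation
$$L_{11}u^2+2L_{12}uv+L_{22}v^2+2Q_1u+2Q_2v+C=0,$$
where $L_{ij},Q_i,C$ are forms in $x,y,z$ of degrees $1,2,3$. The plane through $l$ corresponding to $s\in P^2$ cuts out $l$ and a conic $r_s$ with matrix $A(s)$, where
$$A=\begin{pmatrix}L_{11}&L_{12}&Q_1\\ L_{12}&L_{22}&Q_2\\ Q_1&Q_2&C\end{pmatrix}.$$
These conics are the fibers of a map $\pi:\hat X\to P^2$, where $\hat X$ is the blow-up of $X$ along $l$. The *spectral quintic* is $S=\{\det A=0\}$.

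If $X$ is non-singular, then $S$ has at most nodes, and $A$ has rank 2 at its smooth points and rank 1 at its nodes [B1, Prop. 1.2]. For a generic cubic containing $l$, both $X$ and $S$ are non-singular [Mur].

When $S$ is non-singular, the components of the conics $r_s$, $s\in S$, form an unramified double covering $\nu:\tilde S\to S$. Its *class* $h\in H_1(S)$ is defined by the rule that a loop $a$ lifts to a loop exactly when $h\cdot a=0$.

### 2.2. Deformation invariance of $[S]$

**2.2.1. Proposition.** *If two deformation equivalent pairs have non-singular spectral quintics, then these quintics are deformation equivalent.*

*Proof.* Pairs with non-singular $S$ are dense. So it suffices to show that the non-singular spectral quintics of all pairs near a given $(X_0,l)$ lie in one class. We may keep $l$ fixed. By Brusotti's theorem [Br], the nodes of $S_0$ can be smoothed independently, and the class of a nearby non-singular real quintic depends only on how the real nodes are smoothed. We show that each real node $s$ admits only one smoothing among spectral quintics.

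After a constant real change of basis, $A_0(s)=\operatorname{diag}(0,0,\pm1)$. For $A$ near $A_0$, completing the square gives $\det A=a_{33}\det\phi$ near $s$. Here $a_{33}\neq0$, the map $\phi$ takes values in the 3-space of symmetric $2\times2$ matrices, and $\phi_0(s)=0$.

On this 3-space $\det$ is a non-degenerate quadratic form. Since $s$ is a node, the image of $d_s\phi_0$ is a non-degenerate plane. Hence $\det$ has a definite sign on the line orthogonal to that plane. At the critical point $s'$ of $\det\phi$ near $s$, the vector $\phi(s')$ is orthogonal to the image of $d_{s'}\phi$, which is a nearby plane. Thus the critical value is zero or has that same sign, and this sign determines the smoothing. ∎

### 2.3. Constructing a pair from a quintic

Let $S$ be a real non-singular quintic. Each $h\in H_1(S)$ defines a double covering, and hence a line bundle $\eta_h$ with trivial square. The bundle $\kappa_h=\eta_h(1)$ is a theta-characteristic. Put
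$$q(h)=h^0(\kappa_h)+h^0(\mathcal O_S(1))=h^0(\kappa_h)+1\pmod 2 .$$
Then $q\circ c=q$, and the Riemann–Mumford relation [At], [Mum] reads $q(a+b)=q(a)+q(b)+a\cdot b$.

We use the following classical theorem, valid over any field of characteristic $\ne2$ [B2, Prop. 4.2]. *A theta-characteristic $\kappa$ on $S$ with $h^0(\kappa)=1$ has a resolution*
$$0\to\mathcal O(-2)^2\oplus\mathcal O(-3)\xrightarrow{\ A\ }\mathcal O(-1)^2\oplus\mathcal O\xrightarrow{(\sigma_1,\sigma_2,\sigma_3)}\kappa\to0$$
*on $P^2$, with $A$ symmetric and $S=\{\det A=0\}$.*

**2.3.1. Proposition.** *If $h\ne0$, $ch=h$ and $q(h)=0$, then some pair $(X,l)$ has spectral quintic $S$ and covering class $h$.*

*Proof.* The number $h^0(\kappa_h)$ is odd. If it were at least 3, a divisor of $\kappa_h$, which has degree 5, would lie on a net of conics and hence on a line. This would give $h=0$. So $h^0(\kappa_h)=1$. Since $ch=h$ and $S_{\mathbb R}\neq\varnothing$, the bundle $\kappa_h$ is defined over $\mathbb R$. We obtain a real matrix $A$, and with it a real cubic $X\supset l$.

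Suppose that $X$ is singular at $p$. If $p\notin l$, take coordinates in which $p=(0:0:1:0:0)$. Then $Q_1,Q_2,C,dC$ vanish at $(0:0:1)$. If $p\in l$, take $p=(0:0:0:0:1)$. Then $L_{22}=0$, so $\det A\in(L_{12},Q_2)^2$. In both cases $S$ would be singular.

Along $S$ the adjugate of $A$ is $(\sigma_i\sigma_j)$, up to a nowhere vanishing factor. So $\Delta=L_{11}L_{22}-L_{12}^2$ cuts out on $S$ twice a divisor of $\kappa_h$. For generic $s\in S$, the two lines of $r_s$ are distinguished by their intersection points with $l$, that is, by the choice of $\sqrt{-\Delta}$. Hence $\nu$ is the covering defined by $\kappa_h(-1)=\eta_h$. ∎

## 3. Spectral matchings

### 3.1. Smith discrepancy and Klein type [DK]

Let $Y$ be a real non-singular plane quintic or cubic threefold, of dimension $n$. Its *Smith discrepancy* is $d_Y=\frac12\big(b_*(Y)-b_*(Y_{\mathbb R})\big)$, where $b_*$ is the total Betti number. Its *Klein type* is I if $[Y_{\mathbb R}]=0$ in $H_n(Y)$, and II otherwise. We use two standard facts:
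$$d_Y=\operatorname{rank}\,(1+c)|_{H_n(Y)},\qquad a\cdot ca=a\cdot[Y_{\mathbb R}]\quad\text{for }a\in H_n(Y).$$
The dimension of $H_n(Y)$ is 12 for a quintic and 10 for a cubic.

### 3.2. Quintics, cubics and Fano surfaces [Kh], [Kr1], [Kr2], [Kr3]

The real locus of a non-singular quintic consists of a one-sided component $J$ and $k\le6$ ovals, and $d_S=6-k$. There are nine deformation classes. Six have type II, namely $J\sqcup k$ with $0\le k\le5$. Three have type I, namely $J\sqcup6$, $J\sqcup4_I$ and the *nest* $J\sqcup1\langle1\rangle$. The nest has two ovals, and it is the only class in which one oval surrounds another.

Real non-singular cubic threefolds also form nine classes. In the table, $F_{\mathbb R}(X)$ is the surface of real lines on $X$.

| $[X]$ | $C^0$ | $C^1$ | $C^1_I$ | $C^1_{I(2)}$ | $C^2$ | $C^3$ | $C^3_I$ | $C^4$ | $C^5$ |
|---|---|---|---|---|---|---|---|---|---|
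| $d_X$ | 5 | 4 | 4 | 4 | 3 | 2 | 2 | 1 | 0 |
| Klein type | II | II | I | I | II | II | I | II | I |
| components of $F_{\mathbb R}(X)$ | 1 | 2 | 2 | 1 | 4 | 7 | 7 | 11 | 16 |

The locus $X_{\mathbb R}$ is disconnected exactly in the class $C^1_{I(2)}$.

The Fano scheme of a non-singular cubic is a non-singular surface [CG], so the space of pairs is a locally trivial fibration over the space of real non-singular cubics. The classes of pairs over $[X]$ are therefore the monodromy orbits of the components of $F_{\mathbb R}(X)$.

### 3.3. The main theorem

We follow the terminology of [FK]. A *matching* is a couple of classes $([X],[S])$. It is *spectral* if it comes from a pair with non-singular spectral quintic. It is *perfect* if $d_S=d_X$ and the Klein types agree, and *skew* if $d_S=d_X+2$. A skew matching is *type-preserving* if the types agree. It is *admissible mixed* if $X$ has type I, $S$ has type II and $X_{\mathbb R}$ is connected.

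**3.3.1. Theorem** (Finashin–Kharlamov).

1. *The spectral matching of a pair is a deformation invariant.*
2. *Pairs with the same spectral matching are deformation equivalent.*
3. *The spectral matchings are exactly the perfect, the type-preserving skew and the admissible mixed skew ones.*

The matchings named in (3) can be read off from 3.2.

**3.3.2. Corollary.** *There are exactly 18 deformation classes of pairs. Their matchings are:*

- *perfect:* $(C^{k-1},J\sqcup k)$ *for* $1\le k\le6$, $(C^3_I,J\sqcup4_I)$, $(C^1_I,J\sqcup1\langle1\rangle)$, $(C^1_{I(2)},J\sqcup1\langle1\rangle)$;
- *type-preserving skew:* $(C^{k+1},J\sqcup k)$ *for* $0\le k\le3$, $(C^5,J\sqcup4_I)$, $(C^3_I,J\sqcup1\langle1\rangle)$;
- *admissible mixed skew:* $(C^5,J\sqcup4)$, $(C^3_I,J\sqcup2)$, $(C^1_I,J\sqcup0)$.

Part (1) of the theorem is Proposition 2.2.1. The rest is proved in Section 6.

## 4. Realization of the eighteen matchings

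For a real non-singular quintic $S$, put
$$V=H_1(S),\quad K=\ker(1+c),\quad I=\operatorname{im}(1+c),\quad w=[S_{\mathbb R}].$$
Since $1+c$ is self-adjoint, $I=K^\perp$. The formula $\beta(a,b)=a\cdot(1+c)b$ defines a non-degenerate symmetric form on $V/K$, a space of dimension $d_S$. It satisfies
$$\beta(a,a)=a\cdot w=q\big((1+c)a\big).\tag{1}$$
In particular $w\in I$, and $S$ has type I exactly when $\beta$ is alternating.

### 4.1. Comparison of discrepancies and types

In 4.1 and 4.2, $(X,l)$ is a pair with non-singular spectral quintic $S$ and covering class $h\in K$. The first lemma is the Prym construction taken modulo 2, cf. [B1].

**4.1.1. Lemma.** *The class $h$ is non-zero, and there is an isometry $H_3(X)\cong h^\perp/h$ commuting with $c$.*

*Proof.* The lines parametrized by a cycle $a$ in $\tilde S$ sweep out a class $\Psi a\in H_3(\hat X)=H_3(X)$. Over a small disc transversal to $S$, the threefold $\hat X$ restricts to a smooth surface with one singular fiber $l'+l''$, where $l'^2=l''^2=-1$ and $l'\cdot l''=1$. So every transversal crossing of $\nu(a)$ with $\nu(b)$ contributes 1 modulo 2 to $\Psi a\cdot\Psi b$. That is,
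$$\Psi a\cdot\Psi b=\nu_*a\cdot\nu_*b .$$
The image of $\nu_*$ is $h^\perp$, so this form has rank 12 if $h=0$ and rank 10 otherwise. As $\dim H_3(X)=10$, we conclude that $h\neq0$, that $\Psi$ is onto, and that $\Psi a\mapsto\nu_*a$ is a well-defined isometry onto $h^\perp/h$. Both $\Psi$ and $\nu_*$ commute with $c$. ∎

**4.1.2. Corollary.**

1. *We have $d_X\ge d_S-2$, and $X$ has type I if and only if $w\in\{0,h\}$.*
2. *If $h\notin I$, the matching is perfect.*
3. *If $h=(1+c)a$ with $\beta(a,a)=0$, the matching is skew.*

*Proof.* By 3.1 and the lemma, $d_X$ is the rank of $\beta$ on the hyperplane $h^\perp$, and $X$ has type I exactly when $w$ is orthogonal to $h^\perp$. This gives (1). If $h\notin I$, then $h^\perp$ maps onto $V/K$ and $h\ne w$, which gives (2). In case (3), the image of $h^\perp$ in $V/K$ is the $\beta$-orthogonal complement of the non-zero isotropic vector $a$, so the rank drops by 2. ∎

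### 4.2. Disconnected cubics

**4.2.1. Lemma.** *If $X_{\mathbb R}$ is disconnected, then $S$ is a nest and its inner oval $O$ satisfies $h\cdot[O]=0$.*

*Proof.* Real conics have connected real loci, so $\pi$ matches the components of $X_{\mathbb R}$ with those of $W=\pi(\hat X_{\mathbb R})$. The complement of $W$ consists of the components of $P^2_{\mathbb R}\smallsetminus S_{\mathbb R}$ on which $A$ is definite. One eigenvalue of $A$ changes sign across $S_{\mathbb R}$, so at each point of $S_{\mathbb R}$ at least one side belongs to $W$. In particular $W$ contains the region adjacent to $J$. Hence $W$ can be disconnected only if $S$ is a nest and $W$ is the complement of the open annulus between the ovals.

The points $s$ for which $r_s$ passes through a given point of $l_{\mathbb R}$ fill a line in $P^2_{\mathbb R}$. No line fits in the disc bounded by $O$, so the component of $X_{\mathbb R}$ over this disc does not contain $l_{\mathbb R}$. Thus for $s\in O$ the two lines of $r_s$ meet $l$ at conjugate imaginary points, one in each half of $l\smallsetminus l_{\mathbb R}$. This trivializes $\nu$ over $O$. ∎

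### 4.3. The choice of $h$

**4.3.1. Proposition.** *All 18 matchings listed in Corollary 3.3.2 are spectral.*

*Proof. Skew matchings.* Let $a\in V/K$ be non-zero and isotropic. By (1), Proposition 2.3.1 applies to $h=(1+c)a$, and by Corollary 4.1.2 the resulting matching is skew.

If $S$ is of class $J\sqcup4_I$ or a nest, any $a\ne0$ will do. Then $X$ has type I, so its class is $C^5$ or $C^3_I$ respectively.

If $S$ has type II, then $\beta$ is not alternating, so it has an orthonormal basis $e_1,\dots,e_d$, where $d=d_S$. By (1), $w=(1+c)(e_1+\dots+e_d)$.

- For $d=3,4,5,6$, take $a=e_1+e_2$. Then $h\ne w$, so $X$ has type II and its class is $C^4,C^3,C^2,C^1$ respectively.
- For $d=2,4,6$, take $a=e_1+\dots+e_d$. Then $h=w$, so $X$ has type I and its class is $C^5,C^3_I,C^1_I$ respectively. In the last case Lemma 4.2.1 excludes $C^1_{I(2)}$.

*Perfect matchings.* Let $S$ have an oval $O$, chosen to be the inner one if $S$ is a nest. Join $O$ to $J$ by an arc in $S$ whose interior avoids $S_{\mathbb R}$. Together with its conjugate, this arc gives a class $b\in K$ with $b\cdot[O]=1$. The subspace $K'=K\cap[O]^\perp$ contains $I$ and has dimension $11-d_S$.

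We claim that $q$ vanishes somewhere on $b+K'$. Otherwise $q(a)=b\cdot a$ for all $a\in K'$. Then $q$ is linear on $K'$, so $K'$ is isotropic and $11-d_S\le6$. As $S$ has an oval, $d_S=5$. But also $q|_I=0$, so $\beta$ is alternating by (1) and $d_S$ is even. This contradiction proves the claim.

Take $h\in b+K'$ with $q(h)=0$. Then $h\notin I$, so Proposition 2.3.1 gives a perfect matching, and $X_{\mathbb R}$ is connected by Lemma 4.2.1. This realizes eight perfect matchings. For the ninth, take a generic pair with $[X]=C^1_{I(2)}$. Its quintic is a nest by Lemma 4.2.1. ∎

## 5. Symmetric nodal cubics

### 5.1. Lines through nodes

Let $X_0=\{f_0=0\}$ be a real cubic threefold with at most six singular points, all of them real nodes of signature $(3,1)$. No three nodes are collinear, since otherwise the partial derivatives of $f_0$ would vanish on a whole line. Products of three linear forms therefore give the following.

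$(*)$ *For each node $s$, some real cubic form vanishes at all the other nodes and not at $s$. It can be chosen to vanish also on a given real line that contains a node and misses $s$.*

Fix a small round ball $B_s\subset P^4_{\mathbb R}$ centered at each node. A real cubic $X=\{f=0\}$ near $X_0$ meets $\partial B_s$ in two 2-spheres, one near each half of the tangent cone. Call one of them $\Sigma_s$. Inside $B_s$, the locus $X_{\mathbb R}$ is modeled on
$$\xi_1^2+\xi_2^2+\xi_3^2-\xi_4^2=\varepsilon_s ,$$
where $\varepsilon_s$ is, up to sign, the critical value of $f$ near $s$. So it is a *tube* $S^2\times[0,1]$ joining the two spheres if $\varepsilon_s>0$, and two disjoint balls capping them if $\varepsilon_s<0$.

The differential of $\varepsilon_s$ at $f_0$ is a non-zero multiple of evaluation at $s$. By $(*)$, the $\varepsilon_s$ are part of a coordinate system near $f_0$. Hence, for any set $M$ of nodes, the nearby non-singular cubics with tubes exactly at $M$ form an orthant $U_M$, which is connected.

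**5.1.1. Lemma.** *Let $G$ be a finite group of real projective transformations preserving $X_0$ and $M$. Let $\mathcal L$ be a $G$-invariant set of real lines on $X_0$ such that the sets $l\cap\operatorname{Sing}X_0$, $l\in\mathcal L$, are distinct non-empty subsets of $M$. Then:*

1. *Each $l\in\mathcal L$ lies on cubics $X^l\in U_M$ arbitrarily close to $X_0$ and with non-singular spectral quintic. In $X^l_{\mathbb R}$, we have $l_{\mathbb R}\cdot\Sigma_s=1$ exactly when $s\in l$.*
2. *For $X\in U_M$, there is an injection of $\mathcal L$ into the set of components of $F_{\mathbb R}(X)$ that sends each $G$-orbit into one monodromy orbit.*

*Proof.* (1) Take the balls so small that $l$ misses $B_s$ whenever $s\notin l$. By $(*)$, we can perturb $f_0$ among the forms vanishing on $l$ and give $\varepsilon_s$ any prescribed sign at each node $s\notin l$. A further generic perturbation of this kind makes the cubic and its spectral quintic non-singular. If $s\in l$, then $l_{\mathbb R}\cap B_s$ is a diameter joining the two boundary spheres. This forces a tube at $s$, and $l_{\mathbb R}$ crosses $\Sigma_s$ once, transversally.

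(2) Choose $X^l$ for one line in each $G$-orbit, and use its images under $G$ for the other lines. Projectively equivalent pairs are deformation equivalent. Now move all the pairs $(X^l,l)$ to $X$ along paths in $U_M$. The indices with the spheres $\Sigma_s$ stay constant, and they differ for different $l$. So the resulting lines lie on different components of $F_{\mathbb R}(X)$. ∎

### 5.2. Three examples

Define cubics $Z$, $Z_+$ and $Z_-$ in $P^4$ by
$$Z:\ \sum_{1\le i<j<k\le5}x_ix_jx_k=0,$$
$$Z_\pm:\ x_1x_2x_3\pm y_1y_2y_3=t^3,\qquad x_1+x_2+x_3=y_1+y_2+y_3=3t .$$
In the chart $t=1$, let $a_1,a_2,a_3$ be the points with $y=(1,1,1)$ and $x=(3,0,0)$, $(0,3,0)$, $(0,0,3)$. Let $b_1,b_2,b_3$ be obtained from them by exchanging $x$ and $y$.

**5.2.1. Lemma.** *The singular points are the five coordinate points on $Z$, the six points $a_i,b_i$ on $Z_+$, and the three points $b_i$ on $Z_-$. All are nodes of signature $(3,1)$.*

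*Proof.* Write $E_m$ for the elementary symmetric functions, so that $Z=\{E_3=0\}$. The derivatives $\partial_iE_3=E_2-x_i(E_1-x_i)$ add up to $3E_2$. So at a singular point every non-zero $x_i$ equals $E_1$, and hence only one $x_i$ is non-zero. The tangent cone there is $(\sum x_j)^2=\sum x_j^2$ in the other four variables, which has the stated signature.

The section $t=0$ of $Z_\pm$ is non-singular, because it is given by a sum of two square-free binary cubics in separate variables. On the plane $x_1+x_2+x_3=3$, the function $x_1x_2x_3$ has four critical points, all real and non-degenerate. They are a maximum with value 1 at $(1,1,1)$ and three saddles with value 0. A singular point of $Z_\pm$ is a couple of critical points whose values have sum, respectively difference, equal to 1. These are the listed points, and each combines an extremum with a saddle. ∎

**5.2.2. Lemma.** *Consider the spectral quintic of $Z_\pm$ with respect to the line $b_2b_3$. For $Z_-$, its real locus consists of a line, an oval and a solitary node inside the oval. For $Z_+$, it consists of the line at infinity and four solitary nodes, placed at the vertices and the center of a triangle. There are no other real singular points.*

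*Proof.* Put $x_k=t+2\operatorname{Re}(e^{2\pi ik/3}\zeta)$. The equation of $Z_\pm$ becomes
$$2\operatorname{Re}\zeta^3-(y_1+y_2+y_3)|\zeta|^2\pm y_1y_2y_3=0,$$
and the line is $\zeta=y_1=0$. With $(u,v)=(y_2,y_3)$ we have $L_{11}=L_{22}=0$, and
$$4\det A=y_1\big(y_1^2|\zeta|^2-2y_1\operatorname{Re}\zeta^3\pm|\zeta|^4\big).$$
The second factor has no real zeros on $y_1=0$. For $y_1=1$ and $\zeta=\rho e^{i\alpha}$ it equals $\rho^2(1-2\rho\cos3\alpha\pm\rho^2)$. With the minus sign, the bracket has exactly one positive root $\rho$ for each $\alpha$, and this root is simple. With the plus sign, the bracket is $|\rho e^{3i\alpha}-1|^2$. ∎

## 6. Proof of the main theorem

By Propositions 2.2.1 and 4.3.1, there are at least three classes of pairs over each of $C^5$ and $C^3_I$. We now bound the number of classes from above, using Lemma 5.1.1 and the table in 3.2.

### 6.1. The class $C^5$

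Take $X_0=Z_+$. Let $M$ consist of all six nodes, and $\mathcal L$ of the 15 lines joining them. Let $G$ be generated by the permutations of the $x_i$ and the exchange of $x$ with $y$.

For $X\in U_M$, the surface $F_{\mathbb R}(X)$ has at least 15 components. So $[X]=C^5$, and exactly one component is left over. The group $G$ has two orbits in $\mathcal L$: the six lines $a_ia_j$, $b_ib_j$, and the nine lines $a_ib_j$. Hence there are at most three monodromy orbits. So there are exactly three, of sizes 1, 6 and 9.

### 6.2. The classes $C^4$, $C^3$ and $C^2$

Take $X_0=Z$. Let $M$ consist of $m$ nodes and $\mathcal L$ of the $\binom m2$ lines joining them. Let $G$ permute the corresponding $m$ coordinates. For $X\in U_M$, some monodromy orbit then contains at least $\binom m2$ components.

For $m=5$, this orbit has at least 10 elements. The class $C^5$ has no such orbit by 6.1, so $[X]=C^4$. It has 11 components, and hence at most two orbits.

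Removing a node $s$ from $M$ changes $X_{\mathbb R}$ by surgery along $\Sigma_s$. For $m\ge2$ this sphere is non-separating, by Lemma 5.1.1(1). So $b_*(X_{\mathbb R})$ drops by 2 and $d_X$ grows by 1.

For $m=4$ we thus have $d_X=2$. Six of the seven components lie in one orbit, so there are at most two orbits. This excludes $C^3_I$, and so $[X]=C^3$. For $m=3$ we have $d_X=3$ and $[X]=C^2$. Three of the four components lie in one orbit, so again there are at most two orbits.

### 6.3. The class $C^3_I$

Take $X_0=Z_-$ and $M=\{b_1,b_2,b_3\}$, and let $G=\mathbb Z/3$ permute the $y_i$ cyclically. The real line
$$x=(t,\ t+\sqrt3\,\tau,\ t-\sqrt3\,\tau),\qquad y=(3t,\ \tau,\ -\tau)$$
lies on $Z_-$, and $b_1$ is the only node on it. Let $\mathcal L$ consist of its three images under $G$ and the three lines $b_ib_j$. For $X\in U_M$, the surface $F_{\mathbb R}(X)$ has at least six components, so $d_X\le2$.

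Now consider the pair $(X^l,l)$ with $l=b_2b_3$. By Lemma 5.2.2, its quintic $S$ has one large oval and at most one more, which lies inside the first. So $d_S\ge4$. Corollary 4.1.2(1) forces $d_X=2$ and $d_S=4$. Thus $S$ is a nest, $w=0$, and $X$ has type I.

We conclude that $[X]=C^3_I$. Its seven components fall into at most three orbits. So there are exactly three, of sizes 1, 3 and 3.

### 6.4. The count

Over $C^0$, $C^1$, $C^1_I$ and $C^1_{I(2)}$, we bound the number of orbits by the number of components. Altogether there are at most
$$(1+2+2+1)+(2+2+2)+(3+3)=18$$
deformation classes of pairs. Each class has a well-defined spectral matching by Proposition 2.2.1, and the 18 listed matchings all occur by Proposition 4.3.1. Hence taking the matching is a bijection from the set of classes onto that list. This proves Theorem 3.3.1 and Corollary 3.3.2. ∎

## 7. Concluding remarks

The two statements below are the supplements to the main theorem proved in [FK]. They were not used above.

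### 7.1. The odd Fano component

By [Kr3], exactly one component $N$ of $F_{\mathbb R}(X)$ has odd Euler characteristic. The other components are tori, except in the class $C^1_I$.

**7.1.1. Proposition.** *The matching of $(X,l)$ is perfect if $l\in N$, and skew otherwise.*

*Proof.* Over each $[X]$, exactly one monodromy orbit has a perfect matching, and $\{N\}$ is an orbit. So it suffices to show that the matching is not skew when $l\in N$. We may assume that $S$ is non-singular and $X_{\mathbb R}$ is connected.

Let $Y$ be a non-singular real hyperplane section of $X$. Its lines are the zeros, all simple, of a section of the dual tautological bundle on the Fano surface. By the tangent bundle theorem [CG], this is the cotangent bundle. So $Y$ has an odd number of lines on $N$, and an even number on every other component. The 27 lines add up to nine times the plane section of $Y$. Passing to real loci, we see that $l_{\mathbb R}$ is homologous in $X_{\mathbb R}$ to a plane section. Hence the real loci of the conics $r_s$ are null-homologous in $X_{\mathbb R}$.

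Let $S$ have $k$ ovals, of which $j$ bound $W=\pi(\hat X_{\mathbb R})$. Over these $j$ ovals the real fibers are points. Over each of the other $k+1-j$ components of $S_{\mathbb R}$ they are couples of homologous lines. So the cycles contained in fibers span a subspace of dimension at most $k+1-j$ in $H_1(X_{\mathbb R})$. Since the fibers are connected, the quotient by this subspace is a quotient of $H_1(W)/\langle\text{line}\rangle$, where the line is the image of a real fiber of the blow-up. The latter space has dimension at most $j$. Therefore
$$6-d_X=b_1(X_{\mathbb R})\le k+1=7-d_S,$$
and the matching is not skew. ∎

### 7.2. Orbits of tori

Since $N$ is fixed by monodromy, Section 6 also gives the orbits of tori. There is one orbit for $C^k$ with $1\le k\le4$. There are two for $C^3_I$, both of size 3, and two for $C^5$, of sizes 6 and 9. By Proposition 7.1.1, all of them give skew matchings.

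For $C^3_I$, the orbit of $b_2b_3$ gives the nest by 6.3, so the other orbit gives $J\sqcup2$. For $C^5$, the orbit of $b_2b_3$ has size 6, and its quintic has four ovals born from the four nodes of Lemma 5.2.2. These ovals are not in convex position, so the quintic has type I by Fiedler's criterion [Fi]. Thus six tori give $J\sqcup4_I$ and nine give $J\sqcup4$.
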